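\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The sharp order of dissipation in dynamic phase--field fracture]{The sharp order of dissipation for the energy balance in a phase--field model of dynamic fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Caponi's phase--field model of dynamic fracture, in which elastic waves are not damped and the dissipation is the squared $H^k$ norm of the rate of the phase--field. An evolution satisfying Griffith's energy--dissipation balance was known to exist for $k>d/2$. For the Ambrosio--Tortorelli degradation and $k\ge1$, under a regularity assumption on the static elastic problem, we prove the balance for $k\ge(d-1)/2$. This includes $k=1$ in dimensions two and three. For body forces in $L^1(0,T;L^2)$ this range is optimal: whenever $1\le k<(d-1)/2$, there are data for which every solution loses a positive amount of energy in finite time.
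\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how strong a dissipation on the phase--field has to be in order to guarantee the energy balance in undamped dynamic fracture.

Bourdin, Larsen, and Richardson~\cite{BLR,Lar} coupled elastodynamics with the Ambrosio--Tortorelli functional~\cite{AT}. The unknowns are a displacement $u$ and a phase--field $v$ on a domain $\Omega\subset\R^d$. Existence with energy balance was proved in~\cite{LOS} after adding a Kelvin--Voigt stress; for other viscoelastic damage models see~\cite{LRR,LRTT,Rou}. Caponi~\cite{Cap} placed the dissipation on $v$ instead. His model requires that:
\begin{itemize}
\item[$(D_1)$] $u$ solves $\ddot u-\dv(b(v)\CC Eu)=f+g$, where the prototype of $b$ is $b(s)=(s^+)^2+\eta$;
\item[$(D_2)$] $v$ is non increasing in time and satisfies a unilateral stability condition, which contains the $H^k$ scalar product with $\dot v$;
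\item[$(D_3)$] the increment of the total energy, plus $\int_0^t\|\dot v\|^2_{H^k}\de s$, equals the work of the loads.
\end{itemize}
For every $k$ he constructed an evolution satisfying $(D_1)$, $(D_2)$, and an energy inequality. His main result~\cite[Theorem~2.5]{Cap} gives $(D_3)$ for $k>d/2$, by means of the embedding $H^k\subset C^0$. For $d=2,3$ this calls for second derivatives of $\dot v$. We know of no published improvement of this condition.

We show that, for the prototype law and $k\ge1$, the threshold is
\[
k\ge\frac{d-1}{2}.
\]
In this range \emph{every} evolution satisfying the energy inequality satisfies $(D_3)$ (Theorem~\ref{thm:main}). We use natural boundary conditions for $v$ and a Morrey estimate for the equilibria of the undamaged body. This estimate holds for measurable $\CC$ and the usual mixed boundary conditions when $k=d/2$. For $k=(d-1)/2$ it holds, for instance, when $\CC$ is continuous and the boundary is $C^1$ and either clamped or free.

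Below the threshold we construct a continuous tensor $\CC$ and data for which \emph{no} evolution satisfies $(D_1)$--$(D_3)$ (Theorem~\ref{thm:sharp}). A pulse crosses infinitely many thin layers, damages them, and is compressed to a point in finite time. Both theorems concern forces $f\in L^1(0,T;L^2)$, a larger class than the class $L^2(0,T;L^2)$ of~\cite{Cap}. We do not know whether a counterexample exists in the smaller class. The case $k=0$ and the model without dissipation are not treated here.

Several tools come from earlier work. The regularization in time is that of Lions and Magenes~\cite{LM}, and deducing a lower energy estimate from stability is customary in quasi--static fracture~\cite{DFT}. Lemma~\ref{lem:ell}(i) is in the spirit of~\cite{MV}. The counterexample borrows two ideas from physics: the Zeno effect~\cite{MS,Kw}, and the superposition of pulses by birefringent crystals~\cite{ZWO}. It also uses the local energy method~\cite{ADS} and the relative energy method~\cite{Daf}; the latter was applied to viscoelastic damage in~\cite{LRR}.

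Section~\ref{sec:2} contains the model and the statements. In Section~\ref{sec:3} we prove two elliptic estimates, from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:4}. The displacement and the phase--field of the counterexample are built in Sections~\ref{sec:5} and~\ref{sec:6}, and Section~\ref{sec:7} concludes the proof of Theorem~\ref{thm:sharp}.

\section{Notation and formulation of the results}\label{sec:2}

Let $T>0$, let $d\ge2$ and $k\ge1$ be integers, let $\Omega\subset\R^d$ be a bounded Lipschitz open set, and let $D\subset\partial\Omega$ be a Borel set. The space $H^1_D$ consists of the fields in $H^1(\Omega;\R^d)$ which vanish on $D$, and $H^{-1}_D$ is its dual. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2$, and $Eu$ for the symmetrized gradient. The notation $X\approx Y$ means $X/C\le Y\le CX$.

As in~\cite{Cap}, the tensor field $\CC$ is measurable, bounded, symmetric, and uniformly positive definite on symmetric matrices. The function $b\in C^1(\R)$ is convex and non decreasing, with $b\ge\eta>0$. Given $\varepsilon>0$ and $\alpha_0,\dots,\alpha_k\ge0$ with $\alpha_0,\alpha_k>0$, we equip $H^k$ with the scalar product $(\phi,\psi)_k:=\sum_i\alpha_i(\nabla^i\phi,\nabla^i\psi)$ and its norm $\|\cdot\|_k$. We set $W:=\frac12\CC Eu\cdot Eu$ and
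\[
\mathcal K(\dot u):=\tfrac12\|\dot u\|^2,\qquad \mathcal E(u,v):=\int_\Omega b(v)W\de x,\qquad \mathcal H(v):=\tfrac1{4\varepsilon}\|1-v\|^2+\varepsilon\|\nabla v\|^2 .
\]
The sum of these energies at time $t$ is denoted by $\mathcal F(t)$. The data satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
u_D\in H^2(0,T;L^2)\cap H^1(0,T;H^1),\qquad f\in L^1(0,T;L^2),\qquad g\in H^1(0,T;H^{-1}_D),\\
u^0-u_D(0)\in H^1_D,\qquad u^1\in L^2,\qquad v^0\in H^k(\Omega),\quad v^0\le1,
\end{gathered}
\end{equation}
and their work is
\[
\mathcal W(t):=\int_0^t\big[(f,\dot u-\dot u_D)+(b(v)\CC Eu,E\dot u_D)-(\dot u,\ddot u_D)-\langle\dot g,u-u_D\rangle\big]\de s+\Big[(\dot u,\dot u_D)+\langle g,u-u_D\rangle\Big]_0^t .
\]

\begin{definition}\label{def:sol}
A \emph{generalized solution} is a pair
\[
u\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)\cap W^{2,1}(0,T;H^{-1}_D),\qquad v\in H^1(0,T;H^k(\Omega)),
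\]
with $u(t)-u_D(t)\in H^1_D$, $(u,\dot u,v)(0)=(u^0,u^1,v^0)$, and $q:=-\dot v\ge0$, such that for a.e.\ $t$
\begin{align}
&\langle\ddot u,\psi\rangle+(b(v)\CC Eu,E\psi)=(f,\psi)+\langle g,\psi\rangle&&\text{for all }\psi\in H^1_D,\label{eq:wave}\\
&\int_\Omega b'(v)W\phi\de x+\partial\mathcal H(v)[\phi]\le(q,\phi)_k&&\text{for all }\phi\in H^k(\Omega),\ \phi\ge0,\label{eq:stab}
\end{align}
and for every $t\in[0,T]$
\begin{equation}\label{eq:en}
\mathcal F(t)+\int_0^t\|\dot v\|_k^2\de s\le\mathcal F(0)+\mathcal W(t).
\end{equation}
It satisfies the \emph{energy--dissipation balance} if equality holds in~\eqref{eq:en} for every $t\in[0,T]$.
\end{definition}

We always take the representative for which $(u,\dot u)$ is weakly continuous in $H^1\times L^2$. Inequality~\eqref{eq:stab} is equivalent to the crack stability condition of~\cite{Cap},
\[
\mathcal E(u,v^*)-\mathcal E(u,v)+\mathcal H(v^*)-\mathcal H(v)+(\dot v,v^*-v)_k\ge0\qquad\text{for all }v^*\in H^k(\Omega),\ v^*\le v.
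\]
Indeed, one implication follows from convexity. For the other take $v^*=v-s\phi$ and use monotone convergence as $s\to0^+$.

Our first additional assumption is
\begin{equation}\label{eq:b}
b'\text{ is Lipschitz and }(b-\eta)^2\le Cb'\quad\text{on }(-\infty,1].
\end{equation}
It holds for $b(s)=(s^+)^p+\eta$ with $p\ge2$. The second one involves only $\CC$, $\Omega$, and $D$.
\begin{itemize}
\item[$(M_\alpha)$] There are $C,R_0>0$ with the following property. If $x\in\Omega$, $0<r<R\le R_0$, and $z\in H^1_D$ satisfies $(\CC Ez,E\psi)=0$ for all $\psi\in H^1_D$ vanishing outside $B_R(x)$, then
\[
\int_{\Omega\cap B_r(x)}|\nabla z|^2\le C\Big(\frac rR\Big)^\alpha\int_{\Omega\cap B_R(x)}|\nabla z|^2 .
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Let $k\ge(d-1)/2$. If $k\le d/2$, assume~\eqref{eq:b} and $(M_\alpha)$ for some $\alpha>d-2k$. Then for all data~\eqref{eq:data} there is a generalized solution. Moreover, every generalized solution satisfies the energy--dissipation balance and
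\[
u\in C^0([0,T];H^1(\Omega;\R^d))\cap C^1([0,T];L^2(\Omega;\R^d)).
\]
\end{theorem}

\begin{remark}\label{rem:M}
Only $\alpha>0$ is needed for $k=d/2$, and $\alpha>1$ for $k=(d-1)/2$. The following two cases are covered by classical arguments (see~\cite{Gia}).

(a) Condition $(M_\alpha)$ holds for some $\alpha>0$, with no further assumption on $\CC$ and $\Omega$, if $\mathcal H^{d-1}(D\cap B_r(x))\ge cr^{d-1}$ for all $x\in D$ and $r\le1$. This includes $D=\emptyset$. Indeed, test with $\zeta^2(z-a)$, where $\zeta$ is a cut--off and $a$ is a mean value of $z$, or $a=0$ if the support of $\zeta$ meets $D$. The inequalities of Korn and Sobolev--Poincar\'e give a reverse H\"older inequality for $\nabla z$. Gehring's lemma improves its exponent to some $p>2$, and we can take $\alpha=d(1-2/p)$.

(b) Condition $(M_\alpha)$ holds for all $\alpha<d$ if $\CC$ is continuous on $\overline\Omega$, $\partial\Omega$ is $C^1$, and $D$ is a union of components of $\partial\Omega$. This is Campanato's estimate, obtained by flattening the boundary and freezing the coefficients.
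\end{remark}

\begin{theorem}\label{thm:sharp}
Let $1\le k<(d-1)/2$ and $b(s)=(s^+)^2+\eta$, and let $\Omega,D,T,\varepsilon,\eta,\alpha_i$ be arbitrary. There exist a tensor field $\CC$ continuous on $\overline\Omega$, data~\eqref{eq:data} with $u_D=0$, $g=0$, and $0\le v^0\le1$, and a time $t_*\in(0,T)$, such that every generalized solution satisfies
\[
\mathcal F(t_*)+\int_0^{t_*}\|\dot v\|_k^2\de s\le\mathcal F(0)+\mathcal W(t_*)-\frac12 .
\]
The norm of $f$ in $L^1(0,T;L^2)$ can be taken arbitrarily small.
\end{theorem}

Together with Remark~\ref{rem:M}(b), the two theorems give a characterization.

\begin{corollary}
Let $k\ge1$ and $b(s)=(s^+)^2+\eta$, let $\partial\Omega$ be $C^1$, and let $D=\emptyset$ or $D=\partial\Omega$. A generalized solution satisfying the energy--dissipation balance exists for every continuous $\CC$ and all data~\eqref{eq:data} if and only if $k\ge(d-1)/2$.
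\end{corollary}

We close the section with the existence part, which is essentially due to Caponi.

\begin{lemma}\label{lem:ex}
For every $k\ge1$ and all data~\eqref{eq:data} there is a generalized solution.
\end{lemma}

\begin{proof}
For $f\in L^2(0,T;L^2)$ this is the content of~\cite[Lemmas~3.9--3.11]{Cap}. In general, take such forces $f_m\to f$ in $L^1(0,T;L^2)$ and corresponding solutions $(u_m,v_m)$. By~\eqref{eq:en} and Korn's inequality, $(u_m,\dot u_m)$ is bounded in $L^\infty(0,T;H^1\times L^2)$ and $v_m$ is bounded in $H^1(0,T;H^k)$. By~\eqref{eq:wave}, the $\dot u_m$ are equicontinuous in $H^{-1}_D$. Hence, along a subsequence, $(u_m,\dot u_m,v_m)(t)$ converges weakly in $H^1\times L^2\times H^k$ for every $t$, and $\dot v_m$ converges weakly in $L^2(0,T;H^k)$.

In particular $v_m(t)$ converges strongly in $L^2$, so that~\eqref{eq:wave} and the work pass to the limit. The integrals of $b(v)W$ and of $b'(v)W\phi$, with $\phi\ge0$, are lower semicontinuous by the Ioffe--Olech theorem~\cite[Theorem~3.4]{Dac}. Thus~\eqref{eq:en} is preserved, and so is~\eqref{eq:stab} integrated over any time interval. We recover~\eqref{eq:stab} by using a countable dense set of functions $\phi\ge0$ and Fatou's lemma.
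\end{proof}

\section{Two elliptic estimates}\label{sec:3}

For $m\in L^1(\Omega)$ with $m\ge0$, extended by zero, we write $m(Q):=\int_Qm$ and
\[
[m]:=\sup\Big\{\int_\Omega m\phi\de x:\ \phi\in H^k(\Omega),\ \phi\ge0,\ \|\phi\|_k\le1\Big\}.
\]
Let $G_k>0$ be the Bessel kernel (see~\cite[Section~1.2]{AH}). Every $\phi\in H^k(\Omega)$ is the restriction of some $G_k*\varphi$ with $\|\varphi\|_{L^2(\R^d)}\le C\|\phi\|_k$, and $|\phi|\le G_k*|\varphi|$. Duality and Schur's test give
\begin{equation}\label{eq:bessel}
\int m|\phi|\le C[m]\|\phi\|_k,\qquad [m]^2\approx\int m\,(G_{2k}*m),\qquad \int m\phi^2\le C\|G_{2k}*m\|_{L^\infty}\|\phi\|_k^2 .
\end{equation}
Let now $d\in\{2k,2k+1\}$. Fix $r_0\in(0,1)$ and $\theta\in\{\frac12,\frac13,\dots\}$, and let $\mathcal Q_j$, $j\ge0$, be nested grids of cubes of side $r_j:=\theta^jr_0$. Near the origin $G_{2k}$ is comparable to $\log(1/|x|)$ or to $1/|x|$, respectively. Hence $G_{2k}\approx1+\sum_jr_j^{2k-d}1_{\{|x|<r_j\}}$ on bounded sets, and
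\begin{equation}\label{eq:dyadic}
[m]^2\approx\sum_jr_j^{2k-d}\sum_{Q\in\mathcal Q_j}m(Q)^2,\qquad \|G_{2k}*m\|_{L^\infty}\le C\sum_jr_j^{2k-d}\max_{Q\in\mathcal Q_j}m(Q),
\end{equation}
with constants depending on $r_0$ and $\theta$.

\begin{lemma}\label{lem:ell}
Let $d\in\{2k,2k+1\}$ and assume $(M_\alpha)$ with $\alpha>d-2k$. Let $F,\varphi\in L^2$, and let $z\in H^1_D$ solve
\begin{equation}\label{eq:ell}
\eta(\CC Ez,E\psi)+(z,\psi)=(F,E\psi)+(\varphi,\psi)\qquad\text{for all }\psi\in H^1_D .
\end{equation}
\begin{itemize}
\item[(i)] If $\varphi=0$, then $[\,|\nabla z|^2]\le C[\,|F|^2]$.
\item[(ii)] If $F=0$ and $\|z\|_{H^1}+h\|\varphi\|\le1$ with $0<h\le1$, then $\int_\Omega\phi^2|\nabla z|^2\le Ch^{-1}\|\phi\|_k^2$ for all $\phi\in H^k(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m:=|\nabla z|^2$ and $n_j:=|F|^2+r_j^2|\varphi-z|^2$. Let $Q\in\mathcal Q_j$, and let $B$ be the concentric ball of radius $2\sqrt d\,r_j$. The fields $\psi\in H^1_D$ vanishing outside $B$ satisfy $\|\psi\|\le Cr_j\|\psi\|_{H^1}$ by Sobolev's inequality. If $r_0$ is small, Korn's inequality then gives $\|\psi\|_{H^1}\le C\|E\psi\|$. So there is a field $z'$ in this class with $\eta(\CC Ez',E\psi)=(F,E\psi)+(\varphi-z,\psi)$ for all such $\psi$, and $\|\nabla z'\|^2\le Cn_j(B)$.

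By $(M_\alpha)$, the density $m':=|\nabla(z-z')|^2$ satisfies $m'(Q')\le C\theta^\alpha m'(B)$ for all $Q'\in\mathcal Q_{j+1}$ contained in $Q$. Therefore $\sum_{Q'}m'(Q')^2\le C\theta^\alpha m'(B)^2$, and
\[
\sum_{Q'\subset Q}m(Q')^2\le C\theta^\alpha m(B)^2+Cn_j(B)^2,\qquad \max_{Q'\subset Q}m(Q')\le C\theta^\alpha m(B)+Cn_j(B),
\]
with $C$ independent of $\theta$. Set $a_j:=\sum_{\mathcal Q_j}m(Q)^2$ and $M_j:=\max_{\mathcal Q_j}m(Q)$, and fix $\alpha'$ with $d-2k<\alpha'<\min\{\alpha,2\}$. Since $B$ meets a bounded number of cubes of $\mathcal Q_j$, for small $\theta$ we obtain
\[
a_{j+1}\le\theta^{\alpha'}a_j+C\sum_{Q\in\mathcal Q_j}n_j(Q)^2,\qquad M_{j+1}\le\theta^{\alpha'}M_j+C\max_{Q\in\mathcal Q_j}n_j(Q).
\]

In case (i), multiply the first inequality by $r_{j+1}^{2k-d}$ and sum over finitely many $j$. Since $\theta^{\alpha'+2k-d}<1$, the first term on the right is absorbed. Then~\eqref{eq:dyadic} gives $[m]^2\le C[\,|F|^2]^2+C\|z\|_{H^1}^4$, and $\|z\|_{H^1}^2\le C\|F\|^2\le C[\,|F|^2]$.

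In case (ii), we have $M_j\le1$ and $M_{j+1}\le\theta^{\alpha'}M_j+C(r_j/h)^2$. Hence $M_j\le C\min\{1,(r_j/h)^{\alpha'}\}$ and $\sum_jr_j^{2k-d}M_j\le C/h$. We conclude by~\eqref{eq:bessel} and~\eqref{eq:dyadic}.
\end{proof}

\section{Proof of the main result}\label{sec:4}

In this section the assumptions of Theorem~\ref{thm:main} hold, $(u,v)$ is a generalized solution, and $e:=Eu$. We fix $t_0\in(0,T]$. For $0<h\le\min\{1,t_0\}$ and $t\in(0,t_0)$ we put
\[
t_h:=\min\{t+h,t_0\},\qquad \overline\varphi(t):=\frac1h\int_t^{t_h}\varphi(s)\de s,\qquad \beta_h(t):=\frac{b(v(t))-b(v(t_h))}h\ge0 .
\]
Stability controls the strain at a point before the damage takes place. The main task is to control the averaged strain just afterwards, when $b'(v)$ may already vanish.

\begin{lemma}\label{lem:key}
As $h\to0$, the functions $\beta_h|e|^2$ are equi--integrable on $(0,t_0)\times\Omega$, and the functions $\beta_h|\overline e|^2$ are bounded in $L^1((0,t_0)\times\Omega)$.
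\end{lemma}

\begin{proof}
Let $m:=b'(v)|e|^2$. By~\eqref{eq:stab} we have $[m(t)]\le C(1+\|q(t)\|_k)$. Thus $[m]$ and $[\overline m]$ are bounded in $L^2(0,t_0)$. By convexity $\beta_h|e|^2\le m\overline q$. Since $\overline q\to q$ in $L^2(0,t_0;H^k)$, \eqref{eq:bessel} gives $m\overline q\to mq$ in $L^1$. This proves the first claim.

If $k>d/2$, the second claim follows from $\beta_h\le C\|\overline q\|_k$. Let then $d\in\{2k,2k+1\}$. Since $b'$ is Lipschitz,
\[
\beta_h\le b'(v(t_h))\,\overline q+\beta_h^*,\qquad\text{where }\beta_h^*:=\min\{\beta_h,Ch\overline q^2\}.
\]
As $b'(v)$ is non increasing in time, Jensen's inequality gives $b'(v(t_h))|\overline e|^2\le\overline m$. Moreover $\iint\overline q\,\overline m\le C$. It remains to bound $\iint\beta_h^*|\overline e|^2$.

Let $z_0(t)\in u_D(t)+H^1_D$ solve $\eta(\CC Ez_0,E\psi)+(z_0,\psi)=\langle g,\psi\rangle$ for all $\psi\in H^1_D$. Averaging~\eqref{eq:wave}, we get $\overline u=\overline z_0+z_1+z_2$, where $z_1$ and $z_2$ solve~\eqref{eq:ell} with data $(F,0)$ and $(0,\varphi)$ given by
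\[
F=-\overline{(b(v)-\eta)\CC e},\qquad \varphi=\overline f+\overline u-\frac{\dot u(t_h)-\dot u(t)}h .
\]
Since $z_0\in H^1(0,T;H^1)$, the function $\sup_t|Ez_0(t,\cdot)|$ belongs to $L^2(\Omega)$. As $\int_0^{t_0}\beta_h\de t\le b(1)$ a.e.\ in $\Omega$, we obtain $\iint\beta_h|E\overline z_0|^2\le C$. By~\eqref{eq:b} we have $|F|^2\le C\overline m$. Since $\beta_h\le C\overline q$, Lemma~\ref{lem:ell}(i) yields
\[
\iint\beta_h|Ez_1|^2\le C\int_0^{t_0}\|\overline q\|_k[\overline m]\de t\le C .
\]
Finally, $\|z_2\|_{H^1}+h\|\varphi\|\le C$ uniformly in $t$, because $z_2=\overline u-\overline z_0-z_1$. Lemma~\ref{lem:ell}(ii) gives $\iint h\overline q^2|Ez_2|^2\le C\int_0^{t_0}\|\overline q\|_k^2\de t\le C$.
\end{proof}

\begin{lemma}\label{lem:mech}
We have
\begin{equation}\label{eq:mech}
\Big[\mathcal K(\dot u)+\mathcal E(u,v)\Big]_0^{t_0}+\int_0^{t_0}\!\!\int_\Omega b'(v)Wq\de x\de t=\mathcal W(t_0).
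\end{equation}
\end{lemma}

\begin{proof}
Let $z:=u-u_D$ on $[0,t_0]$, extended to $\R$ by its values at the endpoints. Let $\varrho_h(t):=h^{-1}(1-|t|/h)^+$. We test~\eqref{eq:wave} on $(0,t_0)$ with
\[
\psi_h:=\varrho_h'*z=\varrho_h*\dot z\in W^{1,\infty}(0,t_0;H^1_D).
\]
Since $\varrho_h'$ is odd, $\int_0^{t_0}(\dot z,\dot\psi_h)\de t=0$. By weak continuity, $\psi_h\rightharpoonup\frac12(\dot u-\dot u_D)$ in $L^2$ at $t=0$ and at $t=t_0$. Hence the inertial term tends to $[\frac12\|\dot u-\dot u_D\|^2]_0^{t_0}+\int_0^{t_0}(\ddot u_D,\dot z)\de t$. The loading terms tend to $\int_0^{t_0}[(f,\dot z)-\langle\dot g,z\rangle]\de t+[\langle g,z\rangle]_0^{t_0}$. For the elastic term we use
\[
E\psi_h(t)=\varrho_h(t-t_0)e(t_0)-\varrho_h(t)e(0)+\int_0^{t_0}\varrho_h'(t-s)e(s)\de s-\int_0^{t_0}\varrho_h(t-s)E\dot u_D(s)\de s .
\]
The stress is weakly continuous in $L^2$, so the first two terms contribute $[\mathcal E]_0^{t_0}$ in the limit. By the symmetry of $\CC$, the third one contributes $\iint\pi_h$, where
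\[
\pi_h(t):=\frac1{h^2}\int_t^{t_h}\big(b(v(t))-b(v(s))\big)\,\CC e(t)\cdot e(s)\de s .
\]
Collecting all terms, we find $[\mathcal K+\mathcal E]_0^{t_0}+\lim_{h\to0}\iint\pi_h=\mathcal W(t_0)$.

For a.e.\ $x$ the function $b(v(\cdot,x))$ is absolutely continuous. Lebesgue's differentiation theorem in time then gives $\pi_h\to b'(v)Wq$ a.e. For $t\le s\le t_h$ we write $b(v(t))-b(v(s))=h\beta_h(t)-(b(v(s))-b(v(t_h)))$. The last bracket lies between $0$ and $h\min\{\beta_h(t),\beta_h(s)\}$. Therefore
\[
|\pi_h|\le C\Big(\beta_h|e||\overline e|+\beta_h|e|^2+\overline{\beta_h|e|^2}\Big).
\]
The right--hand side is equi--integrable by Lemma~\ref{lem:key} and the Cauchy--Schwarz inequality. Vitali's theorem gives~\eqref{eq:mech}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Lemma~\ref{lem:ex}. Taking $\phi=q$ in~\eqref{eq:stab}, we get
\[
\int_\Omega b'(v)Wq\de x\le\|q\|_k^2+\frac{\mathrm d}{\mathrm dt}\mathcal H(v).
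\]
Inserted in~\eqref{eq:mech}, this gives the reverse of~\eqref{eq:en} at the arbitrary time $t_0$. So the balance holds.

By~\eqref{eq:mech}, the weakly continuous map $t\mapsto(\dot u,b(v)^{1/2}\CC^{1/2}e)$ has a continuous $L^2$ norm, so it is strongly continuous. The function $b(v(t))^{-1/2}$ is bounded and continuous in measure. Hence $e$ is continuous in $L^2$, and Korn's inequality concludes the proof.
\end{proof}

\section{The case $k<(d-1)/2$: the displacement}\label{sec:5}

From now on $d\ge2k+2$, $b(s)=(s^+)^2+\eta$, and $0\in\Omega$. We first prescribe $u$, then solve for $v$, and finally define $f$ as the residual in~\eqref{eq:wave}. The construction has stages $n\ge n_0$, each of which halves the length of a pulse. The parameters of stage $n$ are
\begin{gather*}
h:=2^{-n},\qquad P:=h^{-\gamma},\qquad\lambda:=P^\gamma,\qquad K:=\lambda^\gamma,\qquad\Lambda:=P^{3/2},\\
\kappa:=\frac1{4d+24},\qquad\mu:=\lambda^{1/(1+\kappa)},\qquad L:=hP,\qquad R:=(P\mu^2)^{-1/(d-2k-1)} .
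\end{gather*}
We omit the index $n$ when possible. Constants never depend on $n$, and in expressions such as $K^C$, $\lambda^C$, $P^C$ the exponent depends only on $d$. We take $\gamma>0$ small, depending on $d$, and then $n_0$ large. In this way, in the list $K,\lambda,P,1/h$, each power of one quantity that occurs below is dominated by each positive power of the next one that occurs.

\subsection*{A one--dimensional construction}
We use variables $(\tau,\sigma)$ for time and space, put $y:=\sigma-\tau$, and identify $\R^2$ with the span of the coordinate vectors $e_2,e_3$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. Fix also a smooth non increasing $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.

Let $\rho\in C^1(\R)$ be symmetric about $-1/2$, equal to $1$ on $[-1/2,-2/K]$ and to $0$ on $[-1/K,\infty)$, with
\[
\rho(-1/K-a)=3(Ka)^2-2(Ka)^3\qquad\text{for }0\le a\le1/K .
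\]
The \emph{pulse} $\Phi=\Phi_n$ and the \emph{precursor} $\Sigma$ are
\[
\Phi(y):=-\zeta(-y/K)\int_y^0\rho(r)\de r,\qquad \Sigma(y):=-\zeta(y/K)\int_0^y(y-r)\rho(r-1)\de r .
\]
They are supported in $[-2K,-1/K]$ and $[1/K,2K]$, respectively. They satisfy $|\Sigma'|+|\Sigma''|\le C$ and
\begin{equation}\label{eq:prof}
\|\Phi'-1_{(-1,0)}\|_{L^2}+\|\Sigma''(\cdot+1)+\Phi'\|_{L^2}\le CK^{-1/2}.
\end{equation}
Given $\delta>0$ and points $\sigma_j$, we set
\[
I_j:=\Big[\sigma_j-\frac1{10K},\sigma_j+\frac1{10K}\Big],\qquad\beta_j(\sigma):=\delta^2\chi(10K(\sigma-\sigma_j))^2,\qquad\beta:=\sum_j\beta_j .
\]

\begin{lemma}\label{lem:1d}
There exist $S\le P^{7/4}$, $\delta\in[\frac1{2\lambda},\frac1\lambda]$, at most $CK\lambda\delta^{-2}$ points $\sigma_j\in[\Lambda,S-\Lambda]$, a smooth field $M\colon\R\to\R^{2\times2}_{sym}$, and $w\in C^2([0,S]\times\R;\R^2)$ with the following properties.
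\begin{itemize}
\item[(a)] $M-I$ is supported in $[\Lambda,S-\Lambda]$ and $|M-I|\le C/\Lambda$. The $\sigma_j$ are at distance at least $\Lambda$ from each other and from the support of $M-I$.
\item[(b)] $w=\sqrt2\,\Phi_{n-1}(y/2)e_2$ for $\tau\le\Lambda$, and $w=\Phi_n(y)e_2$ for $\tau\ge S-\Lambda$. For all $\tau$, the function $w(\tau)$ is supported in $[-5K,S]$, and $\|\nabla_{\tau,\sigma}w(\tau)\|_{L^2}\le C$, $\|w(\tau)\|_{L^2}\le\lambda^C$.
\item[(c)] On $[0,S]\times I_j$ we have $w=w^b+w^p+w^s$, where
\[
w^b=\Phi(y)\mathbf a_j+\Phi(y+1)\mathbf a_j',\qquad w^p=\lambda^{-1}\Sigma(y)\mathbf a_j'',
\]
with constant vectors such that $\frac12\le|\mathbf a_j|\le2$ and $|\mathbf a_j'|,|\mathbf a_j''|\le1$. The function $w^s$ vanishes for $-\Lambda\le y\le0$, and $\tau\mapsto\|w^s(\tau)\|_{C^2(I_j)}$ has norm at most $K^C\lambda^{-2}$ in $L^1\cap L^\infty$.
\item[(d)] $\|\partial_\tau^2w-\partial_\sigma(M\partial_\sigma w)-\partial_\sigma(\beta\,\partial_\sigma w^p)\|_{L^1(0,S;L^2(\R))}\le CK^{-1/2}$.
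\end{itemize}
\end{lemma}

In (d) the extra stiffness $\beta$ acts only on the precursor. In Section~\ref{sec:6} we shall see that the phase--field produces this effect: the precursor is too weak to damage the layers $I_j$, while the front of $w^b$ destroys them.

\begin{proof}
We concatenate operations of three kinds. Each one uses an interval of the $\sigma$--axis and the same interval of times, which we translate to start at $0$. It transforms a travelling wave $F(y)$ into another one. All profiles are supported in $[-5K,5K]$ and have derivatives bounded in $L^2$. The \emph{cost} of an operation is its contribution to the norm in (d). Unless otherwise stated, $M=I$ and $\beta=0$.

\emph{Correction.} On $[0,3\Lambda]$ put $w=G(y)+\zeta(\tau/\Lambda)(F-G)(y)$. This changes $F$ into $G$. By Poincar\'e's inequality and $K\le\Lambda$, the cost is at most $C\|F'-G'\|_{L^2}$.

\emph{Shift.} Let $\mathbf m$ be a unit vector. On $[0,3\Lambda]$ put
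\[
\xi(\sigma):=\pm(1-\zeta(\sigma/\Lambda)),\qquad c:=(1-\xi')^{-1},\qquad M:=I+(c^2-1)\,\mathbf m\otimes\mathbf m .
\]
Define $w$ by evaluating the $\mathbf m$--component of $F$ at $y-\xi(\sigma)$ and the orthogonal one at $y$. This translates the $\mathbf m$--component by $\pm1$. The residual is $-c'\,(F'(y-\xi)\cdot\mathbf m)\mathbf m$, so the cost is at most $C/\Lambda$.

\emph{Crossing.} Suppose that $F=w^b+w^p$ as in (c), with $w^p=\lambda^{-1}\Sigma\,\mathbf m$. Let $J:=\lceil\lambda\rceil$. In $[0,(2J+6)\Lambda]$ we place the points $\sigma_j=(J+3+j)\Lambda$, $j=1,\dots,J$, and we put
\[
\theta:=\frac J{2\lambda}\int\beta_1,\qquad w_j:=\frac{\mathbf m}{2\lambda}\Big[\int_\sigma^\infty\beta_j(r)\Sigma'(2r-\sigma-\tau)\de r-\Sigma'(y)\int_{-\infty}^\sigma\beta_j(r)\de r\Big].
\]
Applying $\partial_\tau-\partial_\sigma$ to the first integral, or $\partial_\tau+\partial_\sigma$ to the product that follows it, gives $\beta_j\Sigma'(y)$. Hence $(\partial_\tau^2-\partial_\sigma^2)w_j=\partial_\sigma(\beta_j\partial_\sigma w^p)$, and $F(y)+\sum_jw_j$ has no residual.

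We have $w_j=0$ for $\tau\le\sigma_j-3K$. For $\tau\ge\sigma_J+1$ the second terms of the $w_j$ add up to $-\theta\Sigma'(y)\mathbf m$. At these times the first terms are reflected waves, with disjoint supports contained in $\{|\sigma+\tau-2\sigma_j|\le3K\}$, and each has derivative at most $C\theta/J$ in $L^2$. We multiply these first terms by $\zeta(\tau/\Lambda-2J-3)$. This removes them before they leave the interval, at cost $C\theta J^{-1/2}$. The outgoing profile is $F-\theta\Sigma'\mathbf m$.

The bounds in (c) for $w^s:=w-F(y)$ follow from $J\delta^2/\lambda\le2\lambda^{-2}$. On $I_j$, the waves reflected by later layers are supported in $\{y<-\Lambda\}$, and all other terms of $w^s$ are supported in $\{y>0\}$.

Since $\theta$ is a constant multiple of $J\delta^2/(\lambda K)$, we can choose $\delta$ so that $N:=\pi/(4\theta)$ is an integer. We now combine the three operations. Let $|\mathbf b|\le1$, $\mathbf n=\cos\vartheta\,e_2\pm\sin\vartheta\,e_3$, $\mathbf m=\mathrm d\mathbf n/\mathrm d\vartheta$, and
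\[
F_\vartheta(y):=\Phi(y)\mathbf n+\Phi(y+1)\mathbf b+\lambda^{-1}\Sigma(y+1)\mathbf m .
\]
Shifting the $\mathbf m$--component by $+1$ gives
\[
\Phi(y)\big(\mathbf n+(\mathbf b\cdot\mathbf m)\mathbf m\big)+\Phi(y+1)(\mathbf b\cdot\mathbf n)\mathbf n+\lambda^{-1}\Sigma(y)\mathbf m,
\]
which has the form required for a crossing. After the crossing and the opposite shift, the profile is $F_\vartheta-\theta\Sigma'(\cdot+1)\mathbf m$. By~\eqref{eq:prof}, its derivative differs from $F'_{\vartheta+\theta}$ in $L^2$ by at most $C\theta(K^{-1/2}+\theta+K^{1/2}/\lambda)$. With a correction we therefore pass from $F_\vartheta$ to $F_{\vartheta+\theta}$ at total cost $C\theta K^{-1/2}$.

Repeat this cycle $N$ times, creating the precursor at the beginning and removing it at the end by two corrections. The result is a rotation by $\pm\pi/4$ of the vector $\mathbf n$ in $\Phi(y)\mathbf n+\Phi(y+1)\mathbf b$, at cost $CK^{-1/2}$.

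The lemma follows from the chain
\[
\sqrt2\,\Phi_{n-1}(y/2)e_2\ \to\ \frac{\Phi(y)e_2+\Phi(y+1)e_2}{\sqrt2}\ \to\ \frac{\Phi(y)e_3+\Phi(y+1)e_2}{\sqrt2}\ \to\ \Phi(y)\frac{e_2+e_3}{\sqrt2}\ \to\ \Phi(y)e_2 .
\]
The first arrow is a correction, of cost $CK^{-1/2}$ by~\eqref{eq:prof}. The second consists of two rotations with $\mathbf b=e_2$, with $w$ multiplied by $1/\sqrt2$. The third is a shift, and the fourth is a rotation with $\mathbf b=0$. There are $3NJ\le CK\lambda\delta^{-2}$ layers, and $S\le CNJ\Lambda\le P^{7/4}$.
\end{proof}

\subsection*{The beam}
Write $x=(s,z)$ with $s=x_1$ and $z=(x_2,\dots,x_d)$. Set
\[
s_n:=\sum_{n_0\le m<n}m^{-2},\qquad t_*:=\lim_ns_n,\qquad s_n':=s_n+hS,\qquad T_n:=[s_n,s_n'].
\]
The widths of the beam are $\ell_i:=L$ for $2\le i\le2k+1$ and $\ell_i:=R$ for $i\ge2k+2$, and $z/\ell:=(x_i/\ell_i)_i$. Let $\Psi$ be the positive multiple of $((1-|z|^2)^+)^3$ with unit $L^2$ norm. For $t\in T_n$ we define
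\begin{equation}\label{eq:u}
u:=A\,\Psi(z/\ell)\,w(\tau,\sigma),\qquad \tau=\frac{t-s_n}h,\quad\sigma=\frac{s-s_n}h,\qquad\frac{A^2}h=\frac1{\prod_i\ell_i}=\mu^2PL^{-2k}.
\end{equation}
On the layers we define $u^b,u^p,u^s$ in the same way, and we set $u^p=0$ for $t\notin T_n$. We call $(\tau,\sigma,z/\ell)$ the \emph{reduced variables}. The $L^1_tL^2_x$ norm of $Ah^{-2}G$ equals the corresponding norm of $G$ in the reduced variables. A derivative in $s$ produces a factor $1/h$, and a derivative in $z$ a factor at most $1/(Ph)$.

\begin{lemma}\label{lem:beam}
There exist a continuous, uniformly positive definite tensor field $\mathbb A$, smooth for $s\ne t_*$, and an extension $u\in C^2([0,t_*)\times\overline\Omega;\R^d)$ of~\eqref{eq:u}, such that
\begin{equation}\label{eq:lin}
\int_{s_n}^{s_{n+1}}\big\|\ddot u-\dv(\mathbb AEu)-\partial_s(\beta\,\partial_su^p)\big\|\de t\le CK^{-1/2}.
\end{equation}
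The supports of $u(t)$ lie in a compact subset of $\Omega$ and shrink to the point $t_*e_1$ as $t\to t_*$. Near the layers of stage $n$ we have $u(t)=0$ for $t\notin T_n$, and $\mathbb A$ equals the constant tensor
\[
\mathbb A_0\xi:=2\xi-(\operatorname{tr}\xi)I+d\operatorname{diag}(\xi_{11},\dots,\xi_{dd}).
\]
\end{lemma}

\begin{proof}
We have $\mathbb A_0\xi\cdot\xi\ge2|\xi|^2$ and $(\dv\mathbb A_0Eu)_i=\Delta u_i+d\,\partial_i^2u_i$. For $s\notin(0,t_*)$ we put $\mathbb A:=\mathbb A_0$. For $s\in T_n$ we put
\[
\mathbb A\xi\cdot\xi:=\mathbb A_0\xi\cdot\xi+4(M(\sigma)-I)\xi'\cdot\xi',\qquad\xi':=(\xi_{12},\xi_{13}).
\]
For $u$ as in~\eqref{eq:u}, the field $\dv(\mathbb AEu)$ is the sum of $\partial_s(M\partial_su)$, of $e_1\dv_z((M-I)\partial_su)$, and of second derivatives in $z$. The last two contributions have $L^1(T_n;L^2)$ norm at most $CS/(\Lambda P)+\lambda^CS/P^2\le K^{-1}$. Lemma~\ref{lem:1d}(d) then gives the part of~\eqref{eq:lin} over $T_n$.

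On $[s_n',s_{n+1}]$ we change the widths by means of a lens. Let $\omega:=P^{-1/(2d)}$, so that $L\le R\le\omega^2$, and let $\mathfrak d(s)$ be the distance of $s$ from $\R\setminus(s_n',s_{n+1})$. The widths of stages $n$ and $n+1$ are comparable. By smoothing a tent function we find $\ell_i(s)$ with
\[
\ell_i(s)\approx\ell_i+\omega\,\mathfrak d(s),\qquad|\ell_i^{(m)}(s)|\le C\omega^m\ell_i(s)^{1-m}\quad(m=1,2,3),
\]
which, on $\{\mathfrak d\le\ell_i/\omega\}$, equals the width of stage $n$ on the left and that of stage $n+1$ on the right. Let $p_2:=1+d$ and $p_i:=1$ for $i\ne2$, and let $\Delta_*:=\sum_ip_i\partial_i^2$. Set
\[
\Theta:=s+\sum_{i\ge2}\frac{\ell_i'(s)}{\ell_i(s)}\frac{x_i^2}{2p_i},\qquad a:=\Big(\frac h{\prod_i\ell_i(s)}\Big)^{1/2}\Psi\Big(\frac z{\ell(s)}\Big).
\]
For $t\in[s_n',s_{n+1}]$ we define $u:=a\,\Phi((\Theta-t)/h)e_2$. For $s\in[s_n',s_{n+1}]$ we define $\mathbb A:=c^2\mathbb A_0$, where
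\[
c^2:=1+\zeta(|z/\ell(s)|)\Big(\Big[\sum_{i}p_i(\partial_i\Theta)^2\Big]^{-1}-1\Big).
\]
Put $\ell_*:=L+\omega\mathfrak d$. On $\{|z/\ell(s)|\le2\}$ we have
\[
|\Theta-s|\le C\omega^2\mathfrak d,\qquad|\partial_s\Theta-1|+|c^2-1|\le C\omega^2,\qquad|\partial_s^2\Theta|+|\nabla c^2|\le C\omega^2/\ell_* .
\]
The first bound shows that $\ell_*(s)\approx\ell_*(t)$ on the support of $u(t)$, and that $\Theta=s$ there when $t$ is near $s_n'$ or $s_{n+1}$. By Lemma~\ref{lem:1d}(b), the definitions of $u$ therefore match at both ends.

By the choice of $c$ the terms with $\Phi''$ cancel, and
\[
\ddot u-\dv(\mathbb AEu)=-c^2\Big[h^{-1}\big(2(\partial_s\Theta-1)\partial_sa+a\,\partial_s^2\Theta\big)\Phi'+(\Delta_*a)\Phi\Big]e_2-(\mathbb A_0Eu)\nabla c^2 .
\]
We compute the $L^2$ norm in the coordinates $(\Theta,z/\ell(s))$, whose Jacobian is comparable to $1/\prod_i\ell_i(s)$. The norm is at most $C\omega^2/\ell_*(t)+K^Ch/\ell_*(t)^2$. Its time integral is at most $C\omega\log(1/h)+K^C/(P\omega)\le K^{-1}$, which proves~\eqref{eq:lin}.

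Finally, $|\mathbb A-\mathbb A_0|\le C\omega^2$ for $s\in[s_n,s_{n+1}]$, and the beam has width at most $C\omega$ there. The remaining assertions follow for $n_0$ large.
\end{proof}

From now on $\CC:=\mathbb A/\eta$, and $W$ is the energy density of the displacement just constructed.

\section{The case $k<(d-1)/2$: the phase--field}\label{sec:6}

In this section the stage $n$ is fixed, and all functions are defined on $\R^d$. Let $0\le\psi\le1$ be smooth, with $\psi(z)=1$ for $|z|\le1-2/K$, $\psi(z)=0$ for $|z|\ge1-1/K$, and $|\nabla^i\psi|\le CK^i$. Set
\[
Y_j:=\{\sigma\in I_j,\ |z/\ell|\le1-1/K\},\qquad Y:=\bigcup_jY_j,\qquad \bar V:=\psi(z/\ell)\sum_j\chi(10K(\sigma-\sigma_j)),
\]
and $\bar v:=\sqrt\eta\,\delta\bar V$. Let $\mathcal I=c|x|^{2k-d}>0$ be the fundamental solution of $\alpha_k(-\Delta)^k$. It is superharmonic, because $k\ge1$.

We first study a simplified evolution on $T_n$, namely
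\[
\dot Z=\tilde\nu:=2(\bar v-U)^+W,\qquad U:=\mathcal I*Z,\qquad Z(s_n)=0 .
\]
This is a Lipschitz differential equation in $L^\infty(Y)$. The function $V:=(\bar v-U)^+/(\sqrt\eta\,\delta)$ satisfies $0\le V\le\bar V$ and is non increasing in time.

\begin{lemma}\label{lem:model}
We have $h|\nabla V|\le CK$ and
\[
\int_{T_n}\big\|\dv(\delta^2V^2\mathbb A_0Eu)-\partial_s(\beta\,\partial_su^p)\big\|\de t\le C/K .
\]
\end{lemma}

\begin{proof}
By the bound on the number of layers, it suffices to show that each layer contributes at most $C\delta^2\lambda^{-1}K^{-2}$.

\emph{Step 1: the potential.} Let $x':=(x_1,\dots,x_{2k+1})$. Integrating $\mathcal I$ and $|\nabla\mathcal I|$ in the remaining variables gives $C|x'|^{-1}$ and $C|x'|^{-2}$. Hence
\[
\mathcal I*1_{Y_j}\le ChL^{2k-1},\qquad|\nabla\mathcal I|*1_{Y_j}\le ChL^{2k-2}\log P .
\]
On the other layers the first bound improves by a factor $CL/(h\Lambda)=CP^{-1/2}$. By~\eqref{eq:u} and Lemma~\ref{lem:1d}(c), we have $Z\le K^C\delta\mu^2PL^{-2k}$. On $Y_j$ this bound improves by a factor $\lambda^{-2}$ as long as $y>0$ on all of $I_j$. Therefore
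\begin{equation}\label{eq:U}
h|\nabla U|\le\delta P^{-1/2}\ \text{ everywhere},\qquad U\le K^C\delta\mu^2\lambda^{-2}=K^C\delta\mu^{-2\kappa}\ \text{ on }Y_j\cap\{y\ge1/K\}.
\end{equation}
In particular $h|\nabla V|\le CK$.

\emph{Step 2: the terms $u^s$ and $u^p$.} By Lemma~\ref{lem:1d}(c), the term $u^s$ contributes at most $K^C\delta^2\lambda^{-2}$. In the term with $u^p$, \eqref{eq:U} allows us to replace $V$ by $\bar V$ with error $K^C\delta^2\lambda^{-1}\mu^{-2\kappa}$. The derivatives in $z$ contribute $K^C\delta^2\lambda^{-1}/P$. What is left is $(\psi^2-1)\partial_s(\beta\partial_su^p)$, whose norm is
\[
\|(1-\psi^2)\Psi\|_{L^2}\,\|\partial_\sigma(\beta_j\partial_\sigma w^p)\|_{L^1L^2}\le CK^{-7/2}\cdot\delta^2\lambda^{-1}K^{3/2}.
\]
All these errors have the required size.

\emph{Step 3: an integral bound behind the front.} Put $a:=-y-1/K$. For fixed $x\in Y_j$ we use $a$ as a time variable. For $0\le a\le1/K$ we have $\partial_\sigma w=\rho(y)\mathbf a_j$. Since $u_1=0$ and $\Psi\ge K^{-C}$ on $Y_j$, this gives $W\ge K^{-C}A^2h^{-2}a^4$. Thus
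\begin{equation}\label{eq:Zlow}
Z\ge K^{-C}\delta\mu^2PL^{-2k}\int_0^{\min\{a,1/K\}}V(\bar a,x)\,\bar a^4\de\bar a\qquad\text{for }a\ge0 .
\end{equation}
The mass of $Z$ in a ball $B$ of radius $2L$ can grow only while $U<\sqrt\eta\,\delta$ somewhere in $B$. As $U\ge cL^{2k-d}\int_BZ$ in $B$, at all times
\begin{equation}\label{eq:mass}
\int_BZ\de x\le C\delta L^{d-2k}.
\end{equation}
Covering $Y_j$ by $C(R/L)^{d-2k-1}$ such balls, we get $\int_{Y_j}Z\le C\delta h\mu^{-2}$. We combine this with~\eqref{eq:Zlow} and with the monotonicity of $V$ in time. In reduced variables on the layer $Y_j$, the result is
\begin{equation}\label{eq:L1}
\int_{\{0\le a\le4K\}}Va^4\le K^C\int_{\{0\le a\le1/K\}}Va^4\le K^C\mu^{-2}.
\end{equation}

\emph{Step 4: a pointwise bound behind the front.} We claim that
\begin{equation}\label{eq:Linf}
V\le K^C\mu^{-4\kappa}\qquad\text{on }Y_j\cap\{a\ge0\}.
\end{equation}
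Fix the time. The function $U$ is bounded, continuous, and superharmonic. So $U(s,z_0)$ dominates the mean of $U$ on $B_r((s,z_0))$, and on both sides of the hyperplane $\{x_1=s\}$ the function $U$ dominates the Poisson integral of $U(s,\cdot)$. Hence $U(s,\cdot)\ge\mathcal P_r*U(s,\cdot)$, where $\mathcal P_r$ is the mean over $B_r$ of the Poisson kernels. This is a probability density on $\R^{d-1}$ with $\mathcal P_r\le Cr^{1-d}$ and $\int|z|^{1/2}\mathcal P_r\le Cr^{1/2}$. Since $|\bar V(s,z)-\bar V(s,z_0)|\le C(K|z-z_0|/L)^{1/2}$, the choice $r=\epsilon L$ gives
\begin{equation}\label{eq:sub}
V(s,z_0)\le C(\epsilon L)^{1-d}\int_{\{|z-z_0|<L\}}V(s,z)\de z+C(K\epsilon)^{1/2}.
\end{equation}

Suppose that $V_0:=V(s_0,z_0)>0$ at a point where $a\ge0$. Take $\epsilon:=cV_0^2/K$ with $c$ small. For $s\in[s_0-\epsilon h,s_0-\epsilon h/2]$ we have $a\ge\epsilon/2$, and $V(s,z_0)\ge V_0/2$ by Step~1. The integral in~\eqref{eq:sub} is then at least $V_0(\epsilon L)^{d-1}/C$. Moreover, \eqref{eq:Zlow} and the monotonicity of $V$ give $Z\ge K^{-C}\delta\mu^2PL^{-2k}\epsilon^5V$ for these $s$. Hence
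\[
\int_{B_{2L}((s_0,z_0))}Z\de x\ge K^{-C}\delta\mu^2L^{d-2k}V_0\,\epsilon^{d+5}.
\]
By~\eqref{eq:mass} we get $V_0^{2d+11}\le K^C\mu^{-2}$, which implies~\eqref{eq:Linf}.

\emph{Step 5: the term $u^b$.} The function $w^b$ is supported in $\{0\le a\le3K\}$, where $|w^b|+|\partial_\sigma w^b|\le K^Ca^2$ and $|\partial_\sigma^2w^b|\le K^Ca$. On this set
\[
|\dv(V^2\mathbb A_0Eu^b)|\le K^CAh^{-2}(Va^2+V^2a).
\]
For fixed $\tau$ and $z$, Hardy's inequality applied to $V^2$ gives
\[
\int_{I_j\cap\{a>0\}}V^4a^2\de\sigma\le\frac49\int_{I_j\cap\{a>0\}}|\partial_\sigma(V^2)|^2a^4\de\sigma\le CK^2\int_{I_j\cap\{a>0\}}V^2a^4\de\sigma .
\]
We use the Cauchy--Schwarz inequality in $\tau$, and then~\eqref{eq:L1} and~\eqref{eq:Linf}. The contribution of $u^b$ is at most
\[
K^C\delta^2\Big(\int_{\{0\le a\le4K\}}V^2a^4\Big)^{1/2}\le K^C\delta^2\mu^{-1-2\kappa}=K^C\delta^2\lambda^{-1}\mu^{-\kappa}\le\delta^2\lambda^{-1}K^{-2}.\qedhere
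\]
\end{proof}

We turn to the exact evolution. Let $c_0:=1/(2\varepsilon)$, $\mathcal A:=\sum_i\alpha_i(-\Delta)^i$, and $\mathcal B:=c_0-2\varepsilon\Delta$, so that $\partial\mathcal H(v)=\mathcal Bv-c_0$. In the rest of this section $\|\cdot\|_{\pm k}$ are the norms of $H^{\pm k}(\R^d)$ associated with $\mathcal A$. Let $c_1:=2\varepsilon/\alpha_1$ if $k=1$, and $c_1:=0$ otherwise. We define $v=v_n$ on $[0,t_*]$ by $v(0)=e^{c_1s_n}\bar v$ and $\dot v=-q$, where $q(t)$ minimizes
\[
\phi\mapsto\tfrac12\|\phi\|_k^2+c_0\int\phi-\langle\nu+\mathcal Bv,\phi\rangle,\qquad\nu:=2v^+W1_Y,
\]
among all $\phi\in H^k(\R^d)$ with $\phi\ge0$. The minimizer is a Lipschitz function of $\nu+\mathcal Bv\in H^{-k}$, and $W1_Y$ is bounded. So there is a unique solution $v\in W^{1,\infty}(0,t_*;H^k)$. For every $\hat q\ge0$ in $H^k\cap L^1$ we have
\begin{equation}\label{eq:VI}
\langle\mathcal Aq-\nu-\mathcal Bv,\hat q-q\rangle+c_0\int(\hat q-q)\ge0,
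\end{equation}
and consequently
\begin{equation}\label{eq:comp}
\|q-\hat q\|_k^2+2c_0\int q\le2c_0\int\hat q+\|\nu+\mathcal Bv-\mathcal A\hat q\|_{-k}^2 .
\end{equation}

\begin{lemma}\label{lem:exact}
The function $v=v_n$ has the following properties.
\begin{itemize}
\item[(i)] $\|v(t)\|_k\le P^Ch^{1/2}$ for all $t$, and $\|q(t)\|_k\le P^Ch^{1/2}$ for $t\notin T_n$.
\item[(ii)] $v(t)$ is supported in the closed ball $B^n$ with center $s_ne_1$ and radius $r:=1/(4n^2)$.
\item[(iii)] $q$ is bounded on $(0,t_*)\times\R^d$.
\item[(iv)] $\int_{T_n}\|\dv((v^+)^2\CC Eu)-\partial_s(\beta\,\partial_su^p)\|\de t\le C/K$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|T_n|\le hP^2$ and $Y\subset\{|x'-s_ne_1|\le hP^2\}$. The construction and the Hardy--Rellich inequality in $\R^{2k+1}$ give, for $i=0,1$,
\begin{equation}\label{eq:crude}
|Y|\le P^Ch^{2k+1},\qquad|\nabla u|+h|\nabla^2u|\le P^Ch^{-k-1/2}\ \text{on }Y,\qquad\|\nabla^i\phi\|_{L^2(Y)}\le P^Ch^{k-i}\|\phi\|_k .
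\end{equation}
The tempered fundamental solution of $\mathcal A$ is radial and smooth away from $0$. At $0$ it is asymptotic to $\mathcal I$, together with its derivatives. Cutting it off near $0$, we obtain a compactly supported, radially non increasing kernel $\Gamma\ge0$ with $\mathcal A\Gamma-\delta_0\in C_c^\infty$ and $|\nabla^i\Gamma|\le C|x|^{2k-d-i}$. Here $\delta_0$ is the Dirac mass. The distribution $\mathcal B\Gamma$ is a finite measure. For $k\ge2$ this follows from the bounds on $\Gamma$, and for $k=1$ from the fact that $\mathcal B-c_1\mathcal A$ is a constant.

\emph{Proof of (i).} By~\eqref{eq:crude} we have $\|v(0)\|_k\le P^Ch^{1/2}$ and $\|\nu\|_{-k}\le P^Ch^{-1/2}1_{T_n}$. The choice $\hat q=0$ in~\eqref{eq:comp} gives $\|q\|_k\le\|\nu\|_{-k}+C\|v\|_k$. Gronwall's lemma yields (i).

Since $v^+\le C\delta$ and $\int W\le C$, we also have $\|\nu\|_{L^1}\le C\delta$. The choice $\hat q=\Gamma*\nu$ in~\eqref{eq:comp} then gives
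\begin{equation}\label{eq:qG}
\|q-\Gamma*\nu\|_k^2+\|q\|_{L^1}\le C\delta .
\end{equation}

\emph{Proof of (ii).} For $i\ge0$ let $O_i:=\{|x-s_ne_1|>r(1-2^{-i-1})\}$ and
\[
X_i:=\sup_t\big(\|q\|_{H^k(O_i)}^2+\|q\|_{L^1(O_i)}\big).
\]
The set $O_0$ has distance at least $r/4$ from $Y$, so~\eqref{eq:qG} gives $X_0\le Cr^{-C}\delta$. On $O_0$ we have $\nu=0$ and $v=-\int_0^tq$. Let $0\le\zeta_i\le1$ be a cut--off supported in $O_i$ and equal to $1$ on $O_{i+1}$. Take $\hat q=(1-\zeta_i^2)q$ in~\eqref{eq:VI} and commute $\zeta_i$ with the derivatives. We get
\[
\|\zeta_iq\|_k^2+c_0\int\zeta_i^2q\le C\|\zeta_iv\|_k\|\zeta_iq\|_k+C(2^i/r)^{2k}\sup_t\|q\|_{H^k(O_i)}\,\sup_t\|q\|_{H^{k-1}(O_i)} .
\]
The Gagliardo--Nirenberg inequality gives, for some $\epsilon\in(0,1)$ depending on $d$ and $k$,
\[
\|q\|_{H^{k-1}(O_i)}\le Cr^{-C}\|q\|_{H^k(O_i)}^{1-\epsilon}\|q\|_{L^1(O_i)}^{\epsilon}.
\]
By Gronwall's lemma, $X_{i+1}\le C(2^i/r)^CX_i^{1+\epsilon/2}$. This recursion forces $X_i\to0$ as soon as $X_0$ is smaller than a fixed power of $r/C$. That is the case for $n_0$ large, since $\delta$ is exponentially small in $n$. Thus $q=0$ outside $B^n$.

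\emph{Proof of (iii).} Here constants may depend on $n$. It is enough to show that, for any $v\in H^k\cap L^\infty$, the corresponding minimizer satisfies
\begin{equation}\label{eq:qinf}
\|q\|_{L^\infty}\le C\big(1+\|v\|_k+\|v\|_{L^\infty}\big).
\end{equation}
Indeed, the Picard iterates for $v_n$ are then bounded in $L^\infty$, hence so are $v_n$ and $q$.

By~\eqref{eq:VI}, $\mathfrak m:=\mathcal Aq+c_0-\nu-\mathcal Bv$ is a non negative measure which is locally in $H^{-k}$. Moreover $\langle\mathfrak m,\phi q\rangle=0$ for all $\phi\in C_c^\infty$. If $\varrho_j$ is a sequence of mollifiers, Fatou's lemma gives $\liminf_j\varrho_j*q=0$ $\mathfrak m$--a.e. By the properties of $\Gamma$, we have $|\Gamma*\mathfrak m-q|\le Q$ a.e., with $Q$ of the form of the right--hand side of~\eqref{eq:qinf}. Since $\Gamma*\mathfrak m$ is lower semicontinuous,
\[
\Gamma*\mathfrak m\le\liminf_j\varrho_j*\Gamma*\mathfrak m\le Q\qquad\mathfrak m\text{--a.e.},
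\]
and hence $\Gamma*\mathfrak m\le Q$ on the support of $\mathfrak m$. The boundedness principle for radially non increasing kernels~\cite[Section~2.6]{AH} states that then $\Gamma*\mathfrak m\le C(d)Q$ on $\R^d$. This proves~\eqref{eq:qinf}.

\emph{Proof of (iv).} For $t\le s_n$ we have $\nu=0$. We compare $v$ with $\hat v:=e^{c_1(s_n-t)}\bar v$, taking $\hat q=c_1\hat v$ in~\eqref{eq:comp}. By the choice of $c_1$ we have $\|\mathcal B\hat v-\mathcal A\hat q\|_{-k}\le C\|\bar v\|$. Hence $\|q-\hat q\|_k\le C|Y|^{1/2}+C\|v-\hat v\|_k$, and $\|v(s_n)-\bar v\|_k\le P^Ch^{3/2}$.

On $T_n$ we compare $v$ with $\tilde v:=\bar v-\zeta_\Omega U$, where $0\le\zeta_\Omega\in C_c^\infty(\R^d)$ equals $1$ near $\overline\Omega$. We have
\[
\|\mathcal A(\zeta_\Omega\,\mathcal I*\tilde\nu)-\tilde\nu\|_{-k}\le C\|\zeta_\Omega\,\mathcal I*\tilde\nu\|_{H^{k-1}}+C\|\tilde\nu\|_{L^1}\le P^C .
\]
To check the last bound, note that by~\eqref{eq:crude} $\tilde\nu$ is dominated by a function of $x'$ with integral at most $P^C$. On bounded sets the derivatives of $\mathcal I$ of order less than $k$ are dominated by $C|x|^{k+1-d}$. Integrating this kernel in the last $d-2k-1$ variables gives $C|x'|^{-k}$, which belongs to $L^2_{loc}(\R^{2k+1})$.

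By~\eqref{eq:qG} we also have $\|\mathcal Aq-\nu\|_{-k}\le C$. Since $(\nu-\tilde\nu)(v-\tilde v)\ge0$, it follows that $\frac{\mathrm d}{\mathrm dt}\|v-\tilde v\|_k^2\le P^C\|v-\tilde v\|_k$. Thus $\|v-\tilde v\|_k\le P^Ch$ on $T_n$.

The function $G:=(v^+)^2-(\tilde v^+)^2$ is supported in $Y$. By~\eqref{eq:U} it satisfies $|G|+h|\nabla G|\le C(|v-\tilde v|+h|\nabla(v-\tilde v)|)$. By~\eqref{eq:crude},
\[
\int_{T_n}\|\dv(G\,\CC Eu)\|\de t\le hP^2\cdot P^Ch^{-3/2}\sup_{T_n}\|v-\tilde v\|_k\le P^Ch^{1/2}.
\]
Since $(\tilde v^+)^2\CC=\delta^2V^2\mathbb A_0$, Lemma~\ref{lem:model} gives (iv).
\end{proof}

\section{Failure of the energy--dissipation balance}\label{sec:7}

For $n_0$ large we have $t_*<T$, and the balls $B^n$ are disjoint and contained in a compact subset of $\Omega$. On $[0,t_*)$ we set
\[
v:=\sum_{n\ge n_0}v_n,\qquad f:=\ddot u-\dv(b(v)\CC Eu).
\]
We put $f:=0$ on $[t_*,T]$ and $(u^0,u^1,v^0):=(u,\dot u,v)(0)$. Then $0\le v^0\le1$. Since $b(v)\CC=\mathbb A+(v^+)^2\CC$, \eqref{eq:lin} and Lemma~\ref{lem:exact}(iv) give
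\begin{equation}\label{eq:f}
\|f\|_{L^1(0,T;L^2)}\le C\sum_{n\ge n_0}2^{-\gamma^3n/2}.
\end{equation}

Fix $t'<t_*$. By Lemma~\ref{lem:exact}, $v\in W^{1,\infty}(0,t';H^k(\Omega))$. On $[0,t']$ the support of $u$ meets finitely many balls $B^n$, so $q=-\dot v$ is bounded there.

Let $\phi\in H^k(\Omega)$ with $\phi\ge0$, and take cut--offs $0\le\zeta_n\le1$ with disjoint supports in $\Omega$, equal to $1$ near $B^n$. Then
\[
(q,\phi)_k-\partial\mathcal H(v)[\phi]-\int_\Omega b'(v)W\phi=\sum_n\langle\mathfrak m_n,\zeta_n\phi\rangle+c_0\int_\Omega\Big(1-\sum_n\zeta_n\Big)\phi,
\]
where $\mathfrak m_n\ge0$ is the measure in the proof of Lemma~\ref{lem:exact}(iii). So~\eqref{eq:stab} holds, with equality for $\phi=q$. Testing~\eqref{eq:wave} with $\dot u$, we see that $(u,v)$ is a generalized solution on $[0,t']$, with equality in~\eqref{eq:en}.

\begin{lemma}\label{lem:ws}
Every generalized solution $(\hat u,\hat v)$ with these data coincides with $(u,v)$ on $[0,t_*)$.
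\end{lemma}

\begin{proof}
We work on $[0,t']$ with $t'<t_*$, and constants may depend on $t'$. Write $e=Eu$, $b=b(v)$, $b'=b'(v)$, and use hats for the other solution. Define
\begin{align*}
\mathcal R&:=\tfrac12\|\dot{\hat u}-\dot u\|^2+\tfrac12(\hat b\,\CC(\hat e-e),\hat e-e)+((\hat b-b)\CC e,\hat e-e)\\
&\phantom{:}=(\hat{\mathcal K}+\hat{\mathcal E})+(\mathcal K+\mathcal E)-(\dot{\hat u},\dot u)-(b\,\CC e,\hat e)-\int_\Omega(\hat b-b)W\de x .
\end{align*}
The stress $b\,\CC e$ has compact support and is Lipschitz in time with values in $L^2$, and its divergence is $\ddot u-f$. Together with~\eqref{eq:wave} for $\hat u$, a mollification in time gives
\[
\frac{\mathrm d}{\mathrm dt}\big[(\dot{\hat u},\dot u)+(b\,\CC e,\hat e)\big]=(f,\dot u+\dot{\hat u})-((\hat b-b)\CC\dot e,\hat e)-(b'q\,\CC e,\hat e).
\]
We combine this identity with~\eqref{eq:en} for both solutions. We also use~\eqref{eq:stab} for $\hat v$ with $\phi=q$, and for $v$ with $\phi=\hat q$. Since $\hat W=W+\CC e\cdot(\hat e-e)+\frac12\CC(\hat e-e)\cdot(\hat e-e)$, the result is
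\begin{align*}
\mathcal R(t)+\int_0^t\|\hat q-q\|_k^2\de s&\le\int_0^t\Big[(\partial\mathcal H(\hat v)-\partial\mathcal H(v))[\hat q-q]+((\hat b-b)\CC\dot e,\hat e-e)\Big]\de s\\
&\quad+\int_0^t\!\!\int_\Omega(\hat b'-b')\big[W(\hat q-q)-q\,\CC e\cdot(\hat e-e)\big]\de x\de s\\
&\quad-\frac12\int_0^t(\hat b'q\,\CC(\hat e-e),\hat e-e)\de s .
\end{align*}
The last term is non positive. The functions $e$, $\dot e$, and $qe$ are bounded, and $b$, $b'$ are Lipschitz on $(-\infty,1]$. By Young's inequality,
\[
\|\dot{\hat u}-\dot u\|^2+\|\hat e-e\|^2+\int_0^t\|\hat q-q\|_k^2\de s\le C\|\hat v-v\|_k^2+C\int_0^t\big(\|\hat v-v\|_k^2+\|\hat e-e\|^2\big)\de s .
\]
Moreover, $\|\hat v(t)-v(t)\|_k^2\le2\int_0^t\|\hat v-v\|_k\|\hat q-q\|_k\de s$. Young's inequality and Gronwall's lemma now give $\hat v=v$ and $\hat u=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The data above satisfy~\eqref{eq:data}, and by~\eqref{eq:f} the force is as small as we wish. Let $(\hat u,\hat v)$ be any generalized solution. By Lemma~\ref{lem:ws} it satisfies~\eqref{eq:en} with equality at the times $s_n$. By Lemma~\ref{lem:1d}(b) and~\eqref{eq:prof},
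\[
\mathcal K(\dot{\hat u}(s_n))=\tfrac12\|\Phi_{n-1}'\|_{L^2}^2\to\tfrac12 .
\]
On the other hand, the supports of $\hat u(t)$ shrink to a point as $t\to t_*^-$. Weak continuity gives $\hat u(t_*)=\dot{\hat u}(t_*)=0$, so the kinetic and elastic energies vanish at $t_*$. The surface energy, the dissipation integral, and the work are continuous in time. Letting $n\to\infty$ in the equality at time $s_n$, we obtain the stated inequality.
\end{proof}

\end{document}
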